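# Neutralino–chargino coannihilation at two loops: the strong, top-Yukawa and Higgs corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form every two-loop correction to the S-wave coannihilation rates of a heavy wino or higgsino that contains the strong, top-Yukawa or Higgs coupling. For the wino, and for any other fermion multiplet without hypercharge, we also obtain the hypercharge terms, so that only the pure $\alpha_2^2$ term is left at this order. The mixed $\alpha_2\alpha_s$ and $\alpha_2\alpha_t$ corrections contain massive double boxes. Conformal symmetry reduces them to three numbers characterising the weak currents, which we calculate. We give results for the wino, the higgsino and larger multiplets, and bound their effect on the relic density.

---

The dark matter density is now measured to one percent, $\Omega h^2=0.120\pm0.001$ [1]. For a neutralino that coannihilates with a chargino, Baro, Chalons and Sun computed the one-loop corrections to gauge boson pair production [2,3]. For a heavy wino these are large at small velocity, where the Sommerfeld effect must be resummed [4]. Later work combined that resummation with one-loop amplitudes [5] and with the one-loop potential [6]. Most recently Buttazzo, Duch, Giardino and Strumia obtained the complete one-loop inclusive S-wave rates for any fermion multiplet [7]. To our knowledge no two-loop correction involving a weak loop has been computed.

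Here we go to two loops and compute all terms except the purely weak ones. We consider one multiplet $\chi$ of dimension $n$ and pole mass $M$, with the other superpartners decoupled. Mixed neutralinos are therefore not covered, and $\tan\beta$ does not appear. In the annihilation rate we neglect $m_{W,t}^2/M^2$, $v^2$ and the small Yukawa couplings. The hypercharge $Y$ of $\chi$ is zero until we treat the higgsino.

We use the Standard Model $\overline{\rm MS}$ couplings at $\mu=2M$,
$$(a,\,a_3,\,a_t,\,a_Y,\,a_\lambda)=(g_2^2,\,g_3^2,\,y_t^2,\,g_Y^2,\,\lambda)/16\pi^2 ,$$
with Higgs potential $\lambda(H^\dagger H)^2$. The letter $x$ stands for any of the last four, and a dot means $d/d\ln\mu^2$. The rate averaged over the multiplet is
$$\sigma v=\frac{\pi\alpha_2^2(n^2-1)}{24\,g_\chi M^2}\Big[(n^2-1)K_1S_1+2(n^2-4)K_5S_5+9R\,S_3\Big]+(\sigma v)_7 . \tag{1}$$
Here $g_\chi=2n$ for a Majorana and $4n$ for a Dirac fermion, and $S_I$ is the Sommerfeld factor for total isospin of dimension $I$. The factors $K_{1,5}$ belong to the spin singlet and $R$ to the spin triplet. The last term is the three-$W$ rate of Ref. [7], which is unchanged at our order.

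Our result, up to terms of order $a^2$ and terms of third order in the couplings, is
$$K_I=1+a\,[\,k_I-2(b+\kappa)\,],\qquad R=\hat b-\dot\kappa+a\,[\,b\,(A-2\kappa)+C_A\,s+w\,], \tag{2}$$
where $C_A=2$ and
$$\begin{aligned}
b&=\tfrac{25}{6}+12a_3-\tfrac32a_t+\tfrac32a_Y,\\
s&=\tfrac16+8a_3-2a_t+a_Y,\\
\kappa&=\tfrac{64}{9}+(55-48\zeta_3)a_3-\tfrac{51}{8}a_t+\left(\tfrac{51}{8}-\tfrac92\zeta_3\right)a_Y .
\end{aligned}\tag{3}$$
The quantity $\hat b$ is the matter part of the three-loop beta function, $\dot a=a^2(\hat b-\frac{11}{3}C_A-\frac{34}{3}C_A^2a)$. The other constants are known one-loop quantities [7,8]:
$$\begin{aligned}
k_1&=(\pi^2-20)C_\chi+\left(\tfrac{398}{9}-\tfrac{13}{6}\pi^2\right)C_A,\qquad k_5=k_1+60-4\pi^2,\\
A&=\left(\tfrac{221}{9}+\tfrac83\ln2-\pi^2\right)C_A-16C_\chi-\tfrac{64}{9}T_\chi,\\
w&=\tfrac{4}{45}\left[n^2(3n^2-14)(\pi^2-9)+133\pi^2-1297\right],
\end{aligned}$$
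with $C_\chi=(n^2-1)/4$ and $T_\chi=g_\chi(n^2-1)/48$. We first derive (2) and (3), then go through the scenarios.

**Contributing graphs:** The rates are the annihilation cuts of the forward amplitude $\chi\chi\to\chi\chi$ at threshold, with the Coulomb singularities assigned to $S_I$. Call the Standard Model at $g_2=0$ the light sector. Its connected isospin-current correlators act as additional $W$ vertices.

Normalise the $W$ field so that a propagator carries $a$ and a Yang–Mills vertex $1/a$. A correlator then counts as one loop, whatever its order in $x$. We need the amplitude through order $a^3$. All dependence on $x$ therefore comes from trees with one or two correlators and from one-loop graphs with exactly one.

**Current correlators:** At first order in $x$ no light coupling needs renormalisation, so the correlators are conformally invariant at separated points. This property was used for two-loop current correlators in Refs. [9,10]. The two-point function is then a single logarithm. It changes the $W$ propagator from $a$ to $1/(1/a+\Pi)$, where for Euclidean momentum $q$
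$$\Pi=\kappa-bL,\qquad L=\ln(q^2/\mu^2). \tag{4}$$
This defines $b$ and $\kappa$.

The part of a conformal three-current correlator proportional to $f^{abc}$ has exactly two structures [9,11]. They are spanned by the triangles $\Gamma_F$ and $\Gamma_S$ of a free Weyl fermion and a free complex scalar, each of Dynkin index $T=1$. The only symmetric structure is proportional to the gauge anomaly and vanishes in the Standard Model.

Contact terms add no freedom. A term supported at two coincident points would be a two-point function of a current with an operator of dimension two, which vanishes. A fully local term is a multiple of the Yang–Mills vertex $V$ and is fixed by the Ward identity.

The free values of $(b,\kappa)$ are $(\frac23,\frac{10}9)$ for the fermion and $(\frac13,\frac89)$ for the scalar. The three-point vertex of the light sector is therefore
$$\tfrac32b\,\Gamma_F+\left(\kappa-\tfrac53b\right)V+s\,\Delta,\qquad \Delta=3\Gamma_S-\tfrac32\Gamma_F-V . \tag{5}$$
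This defines $s$, the scalar-like part of $b$. The two-point function associated with $\Delta$ is zero, so $\Delta$ is finite and transverse in all three legs.

**Gauge boson pairs:** A spin singlet cannot annihilate into one virtual $W$. The only graph with a correlator is the two-$W$ box with $\Pi$ inserted on either line.

Give one $W$ a squared mass $4M^2r$. The tree amplitude is proportional to $|\mathbf k|/(k\cdot k')$, which is independent of $r$, and the phase space gives a factor $1-r$. We integrate this against the discontinuity of the corrected propagator, as in bubble-chain calculations for quarkonium [12]. Deforming the contour to the circle $r=-e^{i\varphi}$, where $L=i\varphi$, gives
$$\delta K_I=-2a\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,(1+e^{i\varphi})(\kappa-ib\varphi)=-2a(\kappa+b).$$
This is the first formula in (2).

**Spin triplet:** Normalise the forward amplitude $\mathcal A$ so that tree-level $W$ exchange gives $a$. Then $R=-{\rm Im}\,\mathcal A/(\pi a^2)$ at $q^2=-4M^2-i0$, that is at $L=-i\pi$.

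We compare with a reference theory whose light sector consists of free Weyl fermions of Casimir $C_F$ and total index $3b/2$. With gauge coupling $a'$, its one-loop rate is known:
$$a^2R_{\rm ref}=a'^2\left\{b+a'b\left[A-\tfrac{10}{3}b+5C_A+3C_F\right]+a'w\right\}.$$
This is the fermionic rate of Ref. [7], Eqs. (6) and (8), without the Higgs loop. Up to group factors it is also the colour-octet quarkonium rate [8] with the heavy loop added.

Choose $1/a'=1/a+\kappa-\frac53b$. The two-loop beta function of the reference theory has $\hat b_{\rm ref}=b+ab(5C_A+3C_F)$, so
$$R_{\rm ref}=\hat b_{\rm ref}+a\,[\,b(A-2\kappa)+w\,]. \tag{6}$$
The two theories have the same two-point function (4), and their three-point functions differ by $s\Delta$. Hence
$$\mathcal A-\mathcal A_{\rm ref}=\mathcal A_\Delta-a^2E(L). \tag{7}$$
In $\mathcal A_\Delta$, two legs of $s\Delta$ end on a $\chi$ line. Everything else is a massless self-energy $E$, which collects three contributions:

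- $\Delta$ joined to a Yang–Mills vertex;
- the difference of the four-point functions, with two legs joined;
- the $x^2$ part of the two-point function.

By dimensional analysis $E$ is a polynomial in $L$ with real coefficients.

We may use the renormalised correlators at $d=4$. Their $O(\epsilon)$ remainders, with $d=4-2\epsilon$, matter only when they multiply a pole of the last loop. Infrared poles cancel in the inclusive rate. Ultraviolet poles are local, and affect only the real constant in $E$ and the on-shell renormalisation of $\chi$.

*The self-energy.* The renormalisation group fixes ${\rm Im}\,E$, as it does for $e^+e^-\to$ hadrons [13]. Both amplitudes are independent of $\mu$, and to the order needed their difference in running enters through $1/a+\kappa-bL+E$. In the reference theory $b$ and $\kappa$ are constant and $1/a$ runs with $-\hat b_{\rm ref}$. In the real theory they run, and $1/a$ runs with $-\hat b$. Subtracting the two conditions gives
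$$\frac{dE}{dL}=\hat b_{\rm ref}-\hat b+\dot\kappa-\dot bL,\qquad\text{so}\qquad \frac1\pi{\rm Im}\,E(-i\pi)=\hat b-\hat b_{\rm ref}-\dot\kappa . \tag{8}$$

*The massive graph.* Let the two $W$ bosons have momenta $k=q/2+p$ and $k'=q/2-p$. The spin trace for $\chi$ exchange, in Minkowski notation, is
$${\rm tr}\big[(\not q+2M)\not\varepsilon\,\gamma^\beta(M-\not p)\gamma^\alpha\big]=4M\big[2q^\alpha\varepsilon^\beta-2q^\beta\varepsilon^\alpha+(k-k')\cdot\varepsilon\,g^{\alpha\beta}\big].$$
We have dropped $k^\alpha$ and $k'^\beta$, which vanish against $\Delta$. The bracket is the Yang–Mills vertex. In Euclidean notation, $W$ exchange and $\chi$ exchange thus combine into
$$V\left[\frac1{q^2}+\frac1{2(p^2+M^2)}\right].$$
The relative weight is the one for which the sum vanishes at $k^2=k'^2=0$, as the tree amplitude for a spin triplet must.

A $W$ bubble with vertices $V$ and $as\Delta$ adds $-\frac{asC_A}{3q^2}\int\frac{d^4p}{\pi^2}\frac{V\cdot\Delta}{k^2k'^2}$ to $\Pi$. Replacing the first term of the bracket by the second gives
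$$\mathcal A_\Delta=\frac{a^3sC_A}{6}\int\frac{d^4p}{\pi^2}\,\frac{V\cdot\Delta}{k^2k'^2(p^2+M^2)} . \tag{9}$$

To find $V\cdot\Delta$, let $P_i$ be the three external virtualities, $X=\sum P_i$ and $Z=\sum_{i<j}P_iP_j$. Let $d_i$ be the denominator of the triangle opposite to leg $i$, and set $u_1=d_2+d_3-P_1$ and cyclically. After contraction with $V$, the scalar and fermion numerators are
$$-\tfrac12X^2+2\sum(X-P_i)d_i+\Big(\sum d_i\Big)^2-3\sum d_i^2,\qquad (d-2)\Big[4\sum d_iu_i-2\sum_{i<j}u_iu_j\Big].$$
Write $C_0$ for the scalar triangle and $G_i=1/\epsilon+\dots$ for the bubble at $P_i$. Integration replaces $1\to C_0$, $d_i\to G_i$, $d_i^2\to(X/2-P_i)G_i$, and $d_id_j\to0$ for $i\ne j$. Thus
$$V\cdot\Gamma_S=X\sum G_i-\tfrac12X^2C_0,\qquad V\cdot\Gamma_F=(d-2)\Big(X\sum G_i-2ZC_0\Big).$$
In $V\cdot\Delta$ the bubbles leave $3\epsilon X\sum G_i=9X$, which cancels against $V\cdot V=9X$. Therefore
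$$V\cdot\Delta=-\tfrac32(X^2-4Z)\,C_0 .$$

Now put $k^2=q^2|z|^2$ and $k'^2=q^2|1-z|^2$, with $y={\rm Im}\,z>0$. Then $X^2-4Z=-4q^4y^2$ and $d^4p=4\pi q^4y^2d^2z$. Also $C_0=2D(z)/(q^2y)$, where $D$ is the Bloch–Wigner dilogarithm. Equation (9) becomes the convergent integral
$$\mathcal A_\Delta=\frac{8a^3sC_A}{\pi}\int_{y>0}\frac{d^2z\;y^3D(z)}{|z|^2|1-z|^2\left(|z-\frac12|^2+M^2/q^2\right)} .$$
At threshold $M^2/q^2\to-\frac14+i0$, so the imaginary part comes from the half circle $z=(1+e^{i\theta})/2$. On it, $|z||1-z|=y=\frac12\sin\theta$ and $D=\sum_{m\ \rm odd}\sin(m\theta)/m^2$. Hence
$${\rm Im}\,\mathcal A_\Delta=-2a^3sC_A\int_0^\pi d\theta\,\sin\theta\,D=-\pi a^3sC_A . \tag{10}$$
Equations (6), (7), (8) and (10) give the second formula in (2).

**The coefficients $b$ and $\kappa$:** Table 1 lists the contribution of each light interaction. A light gauge coupling is written $a_g=g^2/16\pi^2$, with Casimir $C_g$. For a Yukawa coupling $y\,\phi\psi_1\psi_2$ we define $a_yT_i=\sum|y|^2C_i/(16\pi^2\dim G)$. The sum runs over components, and $C_i$ is the Casimir of field $i$ under the weak group $G$. A scalar quartic contributes nothing at first order, because one of its two loops carries at most one current and vanishes.

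| Source | Factor | $b$ | $s$ | $\kappa$ |
|---|---|---|---|---|
| Weyl fermion | $T$ | $2/3$ | $0$ | $10/9$ |
| Complex scalar | $T$ | $1/3$ | $1/3$ | $8/9$ |
| Gauge boson on a fermion | $a_gC_gT$ | $2$ | $4/3$ | $55/6-8\zeta_3$ |
| Gauge boson on a scalar | $a_gC_gT$ | $4$ | $8/3$ | $43/3-4\zeta_3$ |
| Yukawa | $a_y(T_1+T_2)$ | $-1$ | $2/3$ | $-11/4$ |
| Yukawa | $a_yT_\phi$ | $0$ | $-2$ | $-3/2$ |

*Table 1: Data of the current correlators.*

The values of $b$ and $\kappa$ in the third row are the standard two-loop vacuum polarisation (see for example [14]). For the last three rows set $q^2=\mu^2=1$ and
$$D_1=k^2,\quad D_2=l^2,\quad D_3=(l+q)^2,\quad D_4=(k+q)^2,\quad D_5=(k-l)^2 .$$
The standard massless integrals are
$$\begin{aligned}
J_1&=\int\frac1{D_2D_4D_5}=-\frac1{4\epsilon}-\frac{13}8, &
J_2&=\int\frac1{D_1D_2D_4D_5}=\frac1{2\epsilon^2}+\frac5{2\epsilon}+\frac{19-\zeta_2}2,\\
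J_3&=\int\frac1{D_1D_2D_3D_4}=\frac1{\epsilon^2}+\frac4\epsilon+12-\zeta_2, &
J_4&=\int\frac1{D_1\cdots D_5}=6\zeta_3 .
\end{aligned}$$
Each graph adds $\int N/(D_1\cdots D_5)$ to $(d-1)\Pi$, as shown in Table 2. The reduction only requires writing scalar products in terms of the $D_i$ and averaging vectors in one-loop bubbles.

| Graph | Weight | $N$ | Result |
|---|---|---|---|
| Fermion self-energy | $T_1+T_2$ | $2(d-2)\,k\cdot(k+q)D_3$ | $(d-2)(J_1-J_2)$ |
| Scalar self-energy | $T_\phi$ | $2(2k+q)^2D_3$ | $4J_1-2J_2$ |
| Fermion–scalar vertex | $T_\phi$ | $-2{\rm tr}[(\not k+\not q)(2\not l+\not q)\not k(\not k-\not l)]$ | $2J_3-4J_1$ |
| Fermion–fermion vertex | $\frac12(T_1+T_2-T_\phi)$ | $-2{\rm tr}[(\not k+\not q)\gamma_\mu\not k\not l\gamma_\mu(\not l+\not q)]$ | $2(d-3)J_3-4(d-2)J_1$ |
| Gauge self-energy | $T$ | $-4(2k+q)^2D_3$ | $4J_2-8J_1$ |
| Gauge exchange | $T$ | $-[(k+l+q)^2-1]\,(2k+q)\cdot(2l+q)$ | $10J_2-2J_1-4J_3-2J_4$ |
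| One seagull | $T$ | $8(k+l)\cdot(2k+q)D_3$ | $18J_1-6J_2$ |
| Two seagulls | $T$ | $-4d\,D_1D_3$ | $-4d\,J_1$ |

*Table 2: Yukawa graphs (first four, in units of $a_y$) and gauge corrections to a scalar loop (last four, in units of $a_gC_g$). Here ${\rm tr}\,1=2$.*

The sum is
$$\Pi=a_y(T_1+T_2)\Big(-\frac1{2\epsilon}-\frac{11}4\Big)-\frac32a_yT_\phi+a_gC_gT\Big(\frac2\epsilon+\frac{43}3-4\zeta_3\Big).$$
Restoring the factor $(q^2/\mu^2)^{-2\epsilon}$ and subtracting the poles gives $b$ and $\kappa$ in Table 1.

**The coefficient $s$:** We use the charge flux of Hofman and Maldacena [15]. Create a state at rest with a charged current of polarisation $\boldsymbol\varepsilon$, and measure the isospin flowing in a direction $\mathbf n$. This observable is linear in the three-point function. Free fermions contribute only for $\boldsymbol\varepsilon\perp\mathbf n$, and free scalars only for $\boldsymbol\varepsilon\parallel\mathbf n$. By (5), the longitudinal fraction of the flux is $s/b$.

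In each case below we choose the polarisation that no two-body state can supply, so that only a finite tree-level integral is needed. Take $\mathbf n$ along particle 1; the other charged particle gives the same distribution. With energy fractions $\xi_i$ summing to 2, the ratio of three-body to two-body phase space is $Q^2d\xi_1d\xi_2/16\pi^2$, where $Q$ is the total energy. Both $1$ and $(1-\xi_3)/\xi_1^2$ integrate to $\frac12$ over $d\xi_1d\xi_2$.

1. *Gauge boson from fermions.* For $\varepsilon=p_1/E_1$ only emission from particle 1 survives, and $\sum|\mathcal M|^2=8g^2C_g(1-\xi_3)/\xi_1^2$. The Born value is $2Q^2$. The longitudinal fraction is $2a_gC_g$, so $\delta s=\frac43a_gC_gT$.

2. *Gauge boson from scalars.* For gauge boson momentum $k$ and polarisation $e$, the amplitude per unit charge is
$$-2g\Big[p_2^\mu\,\frac{p_1\cdot e}{p_1\cdot k}+p_1^\mu\,\frac{p_2\cdot e}{p_2\cdot k}+e^\mu\Big].$$
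Its components transverse to $\mathbf p_1$ give $\sum|\mathcal M|^2=8g^2C_g$, against a Born value $Q^2$. The transverse fraction is $4a_gC_g$. Thus $\delta b-\delta s=\frac43a_gC_gT$ and $\delta s=\frac83a_gC_gT$.

3. *Neutral scalar from fermions.* The longitudinal amplitude is $y\,\bar u(p_1)v(p_2)/E_1$, with square $4|y|^2(1-\xi_3)/\xi_1^2$. The fraction is $a_y$, so $\delta s=\frac23a_y(T_1+T_2)$.

For a charged scalar, the generators on the three lines of a Yukawa graph sum to zero. Their products contracted with $f^{abc}$ then reduce to the three Casimirs. The general result is therefore $\delta s=a_y[\frac23(T_1+T_2)+c\,T_\phi]$, with a universal number $c$.

We fix $c$ in the Wess–Zumino model with superpotential $y\Phi_1\Phi_2\Phi_3$. Superconformal symmetry allows only one antisymmetric three-current structure [16], so $s/b$ keeps its free value $\frac13$. The three Yukawa couplings give $\delta b=-2a_y\sum T_i$ and $\delta s=(\frac43+c)a_y\sum T_i$. Hence $c=-2$, which completes Table 1.

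In the Standard Model $T=6$ for the fermions and $T=\frac12$ for the Higgs doublet. For gluons, $\sum C_gT=6$. For hypercharge, $\sum C_gT$ is $\frac12$ for the fermions and $\frac18$ for the Higgs. For the top coupling, $T_1+T_2=T_\phi=\frac32$. Inserting these in Table 1 gives (3).

**Checks:** We have three checks that were not used as input.

- For free scalars $\hat b=b+ab(2C_A+12C_F)$. Equation (2) then predicts that the one-loop correction to the Higgs final state exceeds that to fermions by $a(9C_F-3C_A+C_A)=11\alpha_2/16\pi$. This is what the direct calculation finds in Eq. (7d) of Ref. [7]. It tests (8), (10) and our treatment of the regulator.

- In a supersymmetric gauge theory the gaugino coupling has $a_y=2a_gC_g$. In units of $a_gC_gT$, Table 1 gives $\delta b=2+4-2=4$ and $\delta s=\frac43+\frac83+2(\frac23-2)=\frac43$. The ratio is again $\frac13$, as required.

- In the Wess–Zumino model Table 1 gives $\kappa=2-7a_y$ per unit index. With the three-loop term $7a_y^2$ of $\hat b$ [17] and $\dot a_y=3a_y^2$, the ratio of $d\Pi/dL$ to its free value in $d$ dimensions is $1+[28a_y^2-(2+14\epsilon)a_y]/(1+2\epsilon)$. At the fixed point $a_y=\frac13\epsilon+\frac29\epsilon^2$ this is $1-\frac23\epsilon-\frac23\epsilon^2$. The second derivative of the sphere free energy proposed in Ref. [18] gives the same expansion.

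**Relic density:** At our order the Coulomb potential changes only through $\Pi$. In the symmetric phase, with $c_I=(2n^2-1-I^2)/8$ and $\delta b,\delta\kappa$ the $O(x)$ terms of (3),
$$\delta V=\frac{c_I\alpha_2}{r}\,a\,\big[\delta\kappa+2\delta b\,(\ln\mu r+\gamma_E)\big],\qquad \frac{\delta S_I}{S_I}=-\frac4v\int_0^\infty dr\,\delta V\,F_0G_0 .$$
The second formula is the first variation of the Jost function. Here $F_0$ and $G_0$ are the regular and irregular Coulomb functions at momentum $Mv/2$. We have not computed the corresponding potential in the broken phase.

The rates (2) apply in both phases, since the annihilation matrix is diagonal in isospin up to $m_W^2/M^2$ [7]. At fixed Sommerfeld wave functions the effective rate is a positive combination of channels. If each channel changes by a fraction at most $\eta$, then
$$\frac1{1+\eta}\le\frac{\Omega_{\rm new}}{\Omega}\le\frac1{1-\eta}. \tag{11}$$

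To see this, write the Boltzmann equation for the comoving abundance as $N'=-\Lambda(N^2-N_{\rm eq}^2)$. Since $N\ge N_{\rm eq}$, raising $\Lambda$ lowers $N$, so it is enough to rescale $\Lambda$ by a constant $\rho=1\pm\eta$. Then $\rho N_{\rm new}$ solves the original equation with $N_{\rm eq}$ and the initial value multiplied by $\rho$. It therefore lies above $N$ for $\rho>1$ and below it for $\rho<1$.

**Heavy-Wino:** The three-loop beta function [19] gives, omitting $a^2$,
$$\begin{aligned}
\hat b={}&b+\tfrac{307}{6}a+a\left(39a_3-\tfrac{729}{32}a_t+\tfrac{291}{32}a_Y+\tfrac32a_\lambda\right)+81a_3^2-7a_3a_t+\tfrac{147}{16}a_t^2\\
&-a_Y\left(\tfrac13a_3+\tfrac{593}{96}a_t+\tfrac{5597}{576}a_Y-\tfrac12a_\lambda\right)-3a_\lambda^2 .
\end{aligned}$$
We also need $\dot a_3=-7a_3^2$, $\dot a_Y=\frac{41}6a_Y^2$ and $\dot a_t=a_t(\frac92a_t-8a_3-\frac94a-\frac{17}{12}a_Y)$. The two-loop terms of (2) are then
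$$K^{(2)}_{1,5}=a\left[(96\zeta_3-134)a_3+\tfrac{63}4a_t+\left(9\zeta_3-\tfrac{63}4\right)a_Y\right], \tag{12}$$
$$\begin{aligned}
R^{(2)}={}&a\left(A-\tfrac{128}9\right)\left(12a_3-\tfrac32a_t+\tfrac32a_Y\right)\\
&+a\left[\left(400\zeta_3-\tfrac{1210}3\right)a_3+12a_t+\left(\tfrac{75}2\zeta_3-\tfrac{1345}{32}\right)a_Y+\tfrac32a_\lambda\right]\\
&+(466-336\zeta_3)a_3^2-58a_3a_t+\tfrac{303}8a_t^2-3a_\lambda^2\\
&-a_Y\left[\tfrac13a_3+\tfrac{365}{24}a_t+\left(\tfrac{30689}{576}-\tfrac{123}4\zeta_3\right)a_Y-\tfrac12a_\lambda\right].
\end{aligned}\tag{13}$$
The tree value is $R=\frac{25}6$, and for the wino $A-\frac{128}9=-20.26$. The $a_3^2$ term reproduces the known six-flavour correction to $e^+e^-\to$ hadrons [13].

Table 3 evaluates these formulas. For the wino triplet the $\alpha_s^2$ term is $+5.4\times10^{-4}$ of the tree rate and the new $\alpha_2\alpha_s$ term is $-6.0\times10^{-4}$. Keeping only the known QCD term would therefore give the wrong sign for (13). By (11), the terms (12) and (13) change $\Omega h^2$ by at most $0.02\%$.

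| Multiplet | Spin singlet, $WW$ | Spin triplet, isotriplet | Spin triplet, isosinglet |
|---|---|---|---|
| Wino | $-1.3$ | $-1.8$ | – |
| Higgsino | $-1.2$ | $+7.2$ | $-3.8$ |
| $n=5$ | $-1.3$ | $-39$ | – |
| $n=7$ | $-1.3$ | $-104$ | – |

*Table 3: Two-loop terms divided by the tree rate, in units of $10^{-4}$. We use the representative multi-TeV values $(a,a_3,a_t,a_Y,a_\lambda)=(2.5,\,6.0,\,4.0,\,0.85,\,0.5)\times10^{-3}$.*

**Higgsino:** Now $n=2$, $g_\chi=8$ and $Y=\frac12$. The hypercharge boson $B$ couples to $\chi$, so we treat it like the $W$ and keep the two-loop terms containing $a_3$, $a_t$ or $a_\lambda$. No new kind of graph appears. The mixed two-point function vanishes by isospin, and three-point functions with a hypercharge current have no antisymmetric part. Charge conjugation forbids a spin triplet to couple to $WB$ or $BB$.

For the hypercharge current $T=10$ for the fermions and $\frac12$ for the Higgs. Gluons give $\sum C_gT=\frac{22}3$, and the top coupling gives $T_1+T_2=\frac{17}6$ and $T_\phi=\frac32$. Table 1 yields
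$$b_B=\tfrac{41}6+\tfrac{44}3a_3-\tfrac{17}6a_t,\qquad \kappa_B=\tfrac{104}9+\left(\tfrac{605}9-\tfrac{176}3\zeta_3\right)a_3-\tfrac{241}{24}a_t .$$
The spin-singlet rates into $WW$, $WB$ and $BB$ receive the relative corrections $2h_W$, $h_W+h_B$ and $2h_B$, with
$$h_W=a\left[(48\zeta_3-67)a_3+\tfrac{63}8a_t\right],\qquad h_B=a_Y\left[\tfrac{11}9(48\zeta_3-67)a_3+\tfrac{103}8a_t\right].$$

In the spin-triplet isotriplet channel, $B$ exchange at the heavy vertex replaces $aA$ by $aA-16Y^2a_Y$. The result is (13) without its $aa_Y$ and $a_Y^2$ terms, plus $a_Y(6a_t-48a_3)$.

The isosinglet annihilates through $B$. The derivation of (2) with $C_A=0$ gives, up to terms independent of $x$,
$$R_B=\hat b_B-\dot\kappa_B-b_B\left(12a+\tfrac{68}9a_Y+2a_Y\kappa_B\right).$$
Here $\hat b_B=\dot a_Y/a_Y^2$, whose relevant second-order terms are [19]
$$99a_3^2-\tfrac{29}3a_3a_t+\tfrac{315}{16}a_t^2-a\left(a_3+\tfrac{785}{32}a_t\right)-a_Y\left(\tfrac{137}{27}a_3+\tfrac{2827}{288}a_t\right)+\tfrac32(a+a_Y)a_\lambda-3a_\lambda^2 .$$
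The tree value is $R_B=\frac{41}6$, and
$$\begin{aligned}
R_B^{(2)}={}&\tfrac{11}9(466-336\zeta_3)a_3^2-90a_3a_t+\tfrac{519}8a_t^2-a\left(177a_3+\tfrac{105}8a_t\right)\\
&+a_Y\left[\tfrac19(7216\zeta_3-12362)a_3+\tfrac{2401}{12}a_t\right]+\tfrac32(a+a_Y)a_\lambda-3a_\lambda^2 .
\end{aligned}\tag{14}$$
With the couplings of Table 3, these corrections to the rates change $\Omega h^2$ by less than $0.08\%$.

**Larger multiplets:** Equations (12) and (13) hold for every $n$ at $Y=0$. The spin-singlet correction does not depend on $n$, while the spin-triplet correction grows as $n^3$ through $A$. It reaches $-0.4\%$ for the Majorana quintuplet and $-1\%$ for the septuplet. Bound-state formation is a separate process and is not corrected here.

**Remaining terms:** We have not computed the pure $\alpha_2^2$ term, nor the $\alpha_2\alpha_Y$ and $\alpha_Y^2$ terms for the higgsino. The first of these is probably larger than the terms found here. By Eq. (2.30) of Ref. [20], its spin-singlet part contains the logarithm $2c_I(c_I+1)\alpha_2^2\ln(2/v)$, which is about $2\%$ for the wino isosinglet at $v=0.4$. For multiplets without hypercharge it is now the only unknown two-loop term in the S-wave annihilation rates.
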